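\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{indentfirst}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\S{\mathbb{S}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cV{\mathcal{V}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\ep{\varepsilon}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Id{{\rm Id}}

\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{remark}[defi]{Remark}
\newenvironment{proof}{\rm \trivlist \item[\hskip \labelsep{\it
Proof}:]}{\par\nopagebreak \hfill $\Box$ \endtrivlist}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\vspace{0.5cm}

{\Large \bf Isolated singularities of immersed surfaces\\[0.3cm]
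satisfying an elliptic curvature equation}\\

\vspace{0.3cm} \rule{\textwidth}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study isolated singularities of immersed surfaces in a Riemannian three-manifold, for a class of fully nonlinear elliptic equations that contains prescribed positive extrinsic curvature and many Weingarten relations. Nothing is assumed about area, topology or embeddedness. We prove that a singularity consists of finitely many ends, each of which is removable, a branch point, a conical singularity or a degenerate point. A condition of Ma--Trudinger--Wang type excludes the last case. For analytic equations, this condition is necessary and sufficient for the classification found by G\'alvez, Hauswirth and Mira for $K=1$ in $\R^3$ to hold. The conical singularities are then parametrized by the closed analytic locally convex curves of $\S^2$ with admissible cusps, whatever the equation and the ambient metric.
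\end{abstract}

\section{Introduction}

By a classical theorem of Bers, isolated singularities of minimal graphs are removable. Surfaces of positive curvature behave differently: a rotational surface with $K=1$ in $\R^3$ can close up at the vertex of a cone. G\'alvez, Hauswirth and Mira \cite{GHM} proved that an immersed punctured disk with $K=1$ and finite area, continuous at the puncture, has there a removable singularity, a branch point or a conical singularity. They also proved that the conical singularities correspond, through their limit unit normals, to the closed analytic locally convex curves of $\S^2$ with \emph{admissible cusps}.

That proof rests on the harmonicity of the Gauss map. Its later extensions concern embedded singularities and equations of Monge--Amp\`ere type, for which a semilinear system is still available. G\'alvez, Jim\'enez and Mira classified the singular graphs solving an analytic equation $\det D^2z=\varphi>0$ \cite{GJM1}, and the embedded singularities of prescribed analytic curvature in space forms \cite{GJM2}. The second paper also gives boundary regularity for graphs solving a general Monge--Amp\`ere equation, under a structure condition of Heinz and Beyerstedt \cite{HeBe}. For elliptic Weingarten equations, Fern\'andez and Mira \cite{FeMi} described the rotational singularities and showed that isolated singularities of graphs are bounded.

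Our purpose is to find out how far the full theorem of \cite{GHM}, with its branch points and cusps, extends. We consider surfaces $\psi$ in any Riemannian three-manifold $M$, with unit normal $N$ and shape operator $S$, such that
\begin{equation}\label{eqintro}
F(\psi,N,R)=0,\hspace{1cm} R=(S+\lambda\,\Id)^{-1}>0,
\end{equation}
where $\lambda$ is a constant. We ask that the equation keep the smaller principal curvature bounded, and that it be smooth and elliptic up to $\det R=0$, where the larger one is infinite; see Definition \ref{defeq}. No concavity or Monge--Amp\`ere structure is required. The equation $K=1$ is $\tr R=1$, with $\lambda=1$. The results are the following.

\vspace{0.2cm}

\noindent {\bf 1. The structure of a singularity.} Let a solution of \eqref{eqintro}, of arbitrary topology, be properly immersed in a punctured ball. We show in Theorem \ref{th1} that near the center it is a finite union of annuli of finite area, and that in a conformal parameter $(\psi,N,R)$ extends smoothly to the ideal boundary of each of them. Four types of ends occur: the three found in \cite{GHM}, and \emph{degenerate points}, where the normal extends but a principal curvature blows up. In particular, the finite area hypothesis of \cite{GHM} is not needed. That fact requires only a small change in their argument; the difficulty here is to control $R$.

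\vspace{0.2cm}

\noindent {\bf 2. The exact range of the classification.} When the larger principal curvature tends to $+\infty$, the equation forces the smaller one to approach a value $b(X,N,e)$, which depends on the point $X$, on the normal $N$ and on its principal direction $e$. Let $N_\theta$ run at unit speed over the unit circle of $e^\perp$, and consider the condition
\begin{equation}\label{C}
\frac{d^2}{d\theta^2}\,b(X,N_\theta,e)+b(X,N_\theta,e)\geq 0\hspace{0.8cm}\text{for all } X,\ e,\ \theta. \tag{C}
\end{equation}
Under \eqref{C} there are no degenerate points, and limit unit normals are locally convex with admissible cusps (Theorem \ref{th2}). If the equation is also analytic, conical singularities are in bijection with the analytic curves of this kind (Theorem \ref{th3}), and the embedded ones correspond to the regular convex Jordan curves (Theorem \ref{th5}). Conversely, every analytic equation that violates \eqref{C} has degenerate points. Thus, for analytic equations, \emph{the classification of \cite{GHM} holds if and only if \eqref{C} does} (Theorem \ref{th4}).

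For Monge--Amp\`ere equations, \eqref{C} is the weak form of the condition of Ma, Trudinger and Wang \cite{MTW}, whose necessity for regularity in optimal transport is due to Loeper \cite{Loe}. Degenerate points are relatives of the Heinz--Lewy counterexamples, see \cite{Sch}.

\vspace{0.2cm}

\noindent {\bf 3. Prescribed curvature and Weingarten surfaces.} For the equation $\det S=\cK(\psi,N)>0$ one has $b=0$. So the classification holds for prescribed extrinsic curvature in every three-manifold, when the data are analytic (Corollary \ref{cor1}). For a Weingarten equation in our class $b$ is a constant, and the classification holds exactly when $b\geq0$ (Corollary \ref{cor2}).

\vspace{0.2cm}

In Section \ref{sec:pre} we regard $(\psi,N,R)$ as a pseudoholomorphic curve, and identify \eqref{C} with the sign of a Levi form. This way of prolonging an elliptic equation comes from Gromov \cite{Gro}, Sikorav \cite{Sik} and McKay \cite{McK}; pseudoholomorphic curves were applied to convex surfaces by Labourie \cite{Lab}. Section \ref{sec:cla} contains the classification. Its main step treats the Legendre transform of the surface as a many-sheeted solution of an obstacle problem (for graphs, compare \cite{Sav}). Section \ref{sec:app} gives the applications and lists what remains open.

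\section{Elliptic curvature equations}\label{sec:pre}

Let $M$ be an oriented Riemannian three-manifold, and fix $\lambda\in\R$. All our statements are local in $M$, and $c,C$ denote positive constants. A surface $\psi:\Sigma\to M$ is always smooth and oriented by a unit normal $N$, and $S=-\nabla N$. We consider triples $(X,N,R)$, where $N\in T_XM$ is a unit vector and $R$ is a self-adjoint endomorphism of $N^\perp$.

\begin{defi}\label{defeq}
An \emph{elliptic curvature equation} is a set $\cE$ of triples with $R\geq0$, $R\neq0$, such that:
\begin{enumerate}
\item[(a)] Each ray $\{(X,N,tR):t>0\}$, with $R\geq 0$ and $R\neq0$, meets $\cE$ exactly once.
\item[(b)] Near each of its points, $\cE=\{F=0,\ R\geq0\}$, where $F$ is smooth on an open set of triples and $\partial F/\partial R$ is positive definite.
\end{enumerate}
It is \emph{analytic} if the metric and the functions $F$ are real analytic. An \emph{$\cE$-surface} is an immersion with $S+\lambda\,\Id>0$ whose \emph{lift} $u=(\psi,N,R)$, where $R=(S+\lambda\,\Id)^{-1}$, takes values in $\cE$.
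\end{defi}

By the implicit function theorem, $\cE$ is a smooth radial graph over the disk bundle $\{R\geq0,\ \tr R=1\}$. So it has a global defining function, and it is compact over compact subsets of $M$. It is a $7$-manifold with boundary $\{\det R=0\}$, and we let $\widetilde\cE$ be a slight extension beyond this boundary. Locally in $M$, the smaller eigenvalue of $S+\lambda\,\Id$ on any $\cE$-surface lies between two positive constants.

For a unit vector $e\perp N$ there is a unique $\rho>0$ with $(X,N,\rho\,e\otimes e)\in\cE$. The function that appears in \eqref{C} is
$$b(X,N,e)=1/\rho-\lambda .$$

\subsection*{Legendre charts}

Fix $o\in M$ and a unit vector $N_0\in T_oM$. Take positively oriented coordinates $(x,z)=(x_1,x_2,z)$ centered at $o$, with $dz=\langle N_0,\cdot\rangle$ at $o$. We describe a unit vector $N$ by the $p\in\R^2$ for which $\langle N,\cdot\rangle$ is a positive multiple of $\xi=dz-p\cdot dx$. Here $p$ varies in a fixed disk, usually $|p|\leq1$, and $(x,z)$ in a small ball. On a graph $z=z(x)$ we have $p=Dz$ and
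$$II+\lambda I=|\xi|^{-1}(D^2z-P),\hspace{1cm} P(v,v)=-\xi(\Gamma(V,V))-\lambda|\xi||V|^2,$$
where $V=(v,p\cdot v)$ and $\Gamma$ stands for the Christoffel symbols. After replacing the coordinate $z$ by $z+C|x|^2$, as in \cite{GJM2}, we may assume that $P>0$. Then $D^2z>0$ on $\cE$-surfaces, so $p$ is a local coordinate on them. The Legendre transform $h=p\cdot x-z$ satisfies
$$Dh=x,\hspace{1cm} D^2h=T:=R'(\Id+PR')^{-1},$$
where $R'$ is the matrix of $|\xi|^{-1}R$ as a contravariant tensor in the coordinates $x$.

The map $R'\mapsto T$ is a diffeomorphism near $\{R'\geq0\}$. It preserves the rank and the image of a matrix, and its differential is a congruence. Hence $\widetilde\cE$ is given in this \emph{Legendre chart} by an equation
\begin{equation}\label{G}
G(p,h,x,T)=0,\hspace{1cm} A=(a^{ij}):=\partial G/\partial T>0,
\end{equation}
and $T$, $A$, $A^{-1}$ are bounded on $\cE$. Since $dx=T\,dp$, the metric $g=|d\psi|^2+|\nabla N|^2$ of an $\cE$-surface is uniformly equivalent to $|dp|^2$.

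We give each $\cE$-surface the conformal structure of $A^{-1}(dp,dp)$. This is the structure defined by the principal symbol of the equation, so it does not depend on the chart. It is uniformly quasiconformal to $g$. For $K=1$ it is the structure of the second fundamental form. We denote positively oriented conformal parameters by $w=s+it$.

\subsection*{The lift as a pseudoholomorphic curve}

In a Legendre chart let $W=\widetilde\cE\times\R$, with last coordinate $\tau$, and identify $\widetilde\cE$ with $\{\tau=0\}$. Put
$$\eta_0=dh-x\cdot dp,\hspace{0.6cm}(\eta_1,\eta_2)=dx-T\,dp,\hspace{0.6cm}\cD=\{\eta_0=\eta_1=\eta_2=d\tau=0\},$$
and $\cV=\cD\cap\{dp=0\}$. These distributions have ranks $4$ and $2$. Let $Z_1,Z_2$ be the columns of $A^{1/2}$, let $j$ be the complex structure of $\R^2$ with $jZ_1=Z_2$, and write $Z=Z_1-iZ_2$. Define a complex form $\theta_1$ by $dp=\theta_1Z+\bar\theta_1\bar Z$. On $\cD$, the relation $dG=0$ reads
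\begin{equation}\label{dG}
dT(Z,\bar Z)=\chi\theta_1+\bar\chi\bar\theta_1,\hspace{1cm}\chi=-(G_p+G_hx+TG_x)\cdot Z.
\end{equation}
Here and below, $dT$ is the matrix of forms $(dT_{ij})$. Set
$$\theta_2=dT(Z,Z)-\chi\bar\theta_1,\hspace{0.8cm}\theta_3=\eta_1+i\eta_2,\hspace{0.8cm}\theta_4=\eta_0+i\,d\tau .$$
By \eqref{dG}, no nonzero tangent vector of $W$ is annihilated by $\theta_1,\dots,\theta_4$. So these are the $(1,0)$-forms of an almost complex structure $J$ on $W$, which preserves $\cD$ and $\cV$. It is analytic if $\cE$ is.

Finally, consider the compact $3$-manifold $\cB=\{(o,N,R)\in\cE:\det R=0\}$.

\begin{lem}\label{lemJ}
\begin{enumerate}
\item[(i)] The forms $d\eta_i$ vanish on the $J$-invariant planes of $\cD$. Conversely, a plane of $\cD$ transverse to $\cV$ on which they vanish is $J$-invariant.
\item[(ii)] The lift of an $\cE$-surface is $J$-holomorphic and tangent to $\cD$. Conversely, a $J$-holomorphic map tangent to $\cD$ satisfies $p_t=jp_s$, and it is the lift of a conformally parametrized $\cE$-surface wherever $dp\neq0$ and $R>0$.
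\item[(iii)] $\cB\times\R$ is totally real in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\cD$ we have $d\eta_0=0$, because $T$ is symmetric. Also $d(\eta_1,\eta_2)=-dT\wedge dp$, and by \eqref{dG}
$$Z\cdot(dT\wedge dp)=dT(Z,Z)\wedge\theta_1+dT(Z,\bar Z)\wedge\bar\theta_1=\theta_2\wedge\theta_1\hspace{0.5cm}\text{on }\cD.$$
This gives (i), and (ii) follows since $dp\circ J=j\circ dp$.

On $\cB$ we have $x=0$, $h=0$ and $T=v\otimes v$ for some $v\neq 0$. So each of $\theta_3,\theta_4$ maps a tangent space of $\cB\times\R$ into a real line. If $V$ and $JV$ are both tangent to $\cB\times\R$, it follows that they lie in $\cD$. Then $dp(V)$ and $j\,dp(V)$ are both orthogonal to $v$, so $V,JV\in\cV$. As $\cV\cap T\cB$ is a line, $V=0$.
\end{proof}

By Carleman's similarity principle, a smooth non-constant solution of $p_t=jp_s$ has at each interior point $w_0$ a Taylor expansion
\begin{equation}\label{exp}
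p(w_0+w)=p(w_0)+L(w^k)+O(|w|^{k+1}),
\end{equation}
where $k\geq1$ and $L:\C\to\R^2$ is a real linear isomorphism. In particular, the zeros of $dp$ are isolated.

The \emph{Levi form} of a function $\varphi$ on $W$ is $\cL_\varphi(V)=-d(d\varphi\circ J)(V,JV)$. For a $J$-holomorphic map $u$,
\begin{equation}\label{levi}
\Delta(\varphi\circ u)=\cL_\varphi(u_s).
\end{equation}
At a critical point of $\varphi$ one has $\cL_\varphi(V)=D^2\varphi(V,V)+D^2\varphi(JV,JV)$.

\subsection*{The equation at infinite curvature}

Near a point of $\cE$ with $\det T=0$, we rotate the coordinates $x$ so that $T_{22}>0$, and write
$$T=\begin{pmatrix}\omega&0\\0&0\end{pmatrix}+\frac1\beta\begin{pmatrix}m^2&m\\m&1\end{pmatrix}.$$
Thus $\omega=\det T/T_{22}$, and $R>0$ if and only if $\omega>0$. A further rotation, which multiplies $\omega$ by a positive function, makes $m=0$ at any given point with $\omega=0$. By ellipticity, \eqref{G} can be solved as
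$$\beta=\Phi(x,z,p,m,\omega).$$
For a function $h(p)$, let subscripts denote derivatives in $p$, and put $Y=\partial_1-m\partial_2$. From $dx=T\,dp$ and $\partial_2T_{1k}=\partial_1T_{2k}$ we get
\begin{equation}\label{Y}
Yx=(\omega,0),\hspace{0.7cm}Yz=p_1\omega,\hspace{0.7cm}Ym=\beta\omega_2,\hspace{0.7cm}Y\beta=-\beta m_2 .
\end{equation}

\begin{lem}\label{lemid}
Let $h$ solve \eqref{G}. At a point where $\omega=0$, $d\omega=0$ and $m=0$,
\begin{equation}\label{key}
\Phi_\omega\,\omega_{11}+\beta\Phi_m\,\omega_{12}+\beta^2\omega_{22}=-\Phi_{p_1p_1}.
\end{equation}
The left side is a positive multiple of $a^{ij}\omega_{ij}$, and $\Phi_{p_1p_1}$ is a positive multiple of the left side of \eqref{C} at the corresponding $(X,N,e)$.
\end{lem}

\begin{proof}
Since $Y(m_2)=(Ym)_2+m_2^2$, formula \eqref{Y} gives $Y^2\beta=-\beta(\beta\omega_2)_2$, which equals $-\beta^2\omega_{22}$ at the point. There, $Yp_1=1$ and $Y$ annihilates $x,z,p_2,m,\omega$. Also $Y^2$ annihilates $x,z,p$, while $Y^2m=\beta\omega_{12}$ and $Y^2\omega=\omega_{11}$. Applying $Y^2$ to $\beta=\Phi$ we obtain \eqref{key}. The differential of $\Phi-\beta$ with respect to $T$ is $\Phi_\omega dT_{11}+\beta\Phi_m dT_{12}+\beta^2dT_{22}$, which identifies the left side.

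Now let $V=(0,1,p_2)$, $e=V/|V|$ and $R=\rho\,e\otimes e$. Then $m=\omega=0$ and $\beta=|\xi||V|^2/\rho+P_{22}$. That is,
$$\Phi(x,z,p,0,0)=|V|^2\,|\xi|\,b(X,N,e)-\xi(\Gamma(V,V)).$$
When $p_1$ varies, $V$ is fixed and $\xi$ describes an affine line, not through the origin, in the annihilator of $e$. The last term is linear in $\xi$. The function $|\xi|\,b$ is the $1$-homogeneous extension of $b(X,N_\theta,e)$, so its second derivative along that line is a positive multiple of $b_{\theta\theta}+b$.
\end{proof}

The next inequality is of the type used in constant rank theorems \cite{CaFr}. We will need it also at points where $dp=0$.

\begin{lem}\label{lemsuper}
Assume \eqref{C}. Let $u$ be $J$-holomorphic and tangent to $\cD$, with bounded gradient and with values near a point of $\{\omega=0\}$. Then, along $u$,
$$\Delta\omega\leq C(|\omega|+|\nabla\omega|).$$
\end{lem}

\begin{proof}
Since $A$ is definite, $d\omega$ does not vanish on $\cV$. So $\cD=\cH\oplus\cV$, where $\cH$ is the $J$-invariant plane of $\cD$ annihilated by $d\omega$.

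We claim that $\cL_\omega\leq0$ on $\cH$ at each point with $\omega=0$. The sign in question depends only on a finite jet of $G$, so to compute it we may take $G$ polynomial. By Lemma \ref{lemJ}(i), $\cH$ defines a $3$-jet of $h$ that satisfies the differentiated equation. The Cauchy--Kovalevskaya theorem gives a solution with this $3$-jet, and $d\omega=0$ on it at the point. The claim now follows from \eqref{levi}, Lemma \ref{lemid} and \eqref{C}.

Therefore $\cL_\omega(V)\leq C|\omega||V|^2$ for $V\in\cH$ at nearby points. The component of $u_s$ in $\cV$ has norm at most $C(|d\omega(u_s)|+|d\omega(Ju_s)|)\leq C'|\nabla\omega|$. We conclude by \eqref{levi}.
\end{proof}

For a curve $\alpha$ in the unit sphere $\S^2\subset T_oM$, let $k_\alpha=\langle\alpha'',\alpha\times\alpha'\rangle/|\alpha'|^3$ be its geodesic curvature.

\begin{lem}\label{lembd}
Let $u$ be $J$-holomorphic and tangent to $\cD$ on an upper half-disk, and smooth up to $t=0$. Assume that $p$ is not constant and that
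$$u(s,0)=(o,\alpha(s),\rho(s)\,e(s)\otimes e(s))\in\cB.$$
Then $\alpha'\neq0$ on a dense set, $e\perp\alpha'$, and the smooth function $\kappa=\langle e',\alpha\times e\rangle$ equals $|\alpha'|k_\alpha$ where $\alpha'\neq0$. Along $t=0$, the functions $\omega_t$, $m_s$ and $-\kappa$ are positive multiples of one another.
\end{lem}

\begin{proof}
If $p$ were constant on a boundary interval, its extension by that constant would be quasiregular and constant on an open set, hence constant. So the regular points of $\alpha$ are dense. Along $t=0$ we have $Tp_s=x_s=0$. This means that $p_s=\mu\,(1,-m)$ for some function $\mu$, or equivalently that $e\perp\alpha'$. Hence $\alpha'$ and $e'$ are multiples of $\alpha\times e$, and $|\alpha'|k_\alpha=\kappa$ follows.

Let $V_1=(1,0,p_1)$ and $V_2=(0,1,p_2)$, so that $(V_1,V_2,\alpha)$ is a positive basis. The vector $V=mV_1+V_2$ is parallel to $e$, and $V_s=m_sV_1$. So $\kappa=-m_s|V|^{-2}\det(V_1,V_2,\alpha)$.

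Finally, write $jY=\sigma_1Y+\sigma_2\partial_2$, where $\sigma_2>0$. At a regular point of $\alpha$ we have $Y\omega=0$, so \eqref{Y} gives $\omega_t=\mu\sigma_2\omega_2=\sigma_2m_s/\beta$. By density, $\omega_t=\sigma_2m_s/\beta$ for all $s$.
\end{proof}

\subsection*{Two regularity results}

We use the following facts on a smooth almost complex manifold $(W,J)$. The first is Gromov's removal of singularities \cite{Gro}, in the form proved in \cite{IvSh}. The second is due to Ivashkovich and Sukhov \cite{IvSu}.

\begin{lem}\label{lemreg}
\begin{enumerate}
\item[(i)] A $J$-holomorphic map from the punctured disk $\D^*$, with relatively compact image and finite energy, extends smoothly to $\D$.
\item[(ii)] Let $u$ be $J$-holomorphic and of class $W^{1,2}$ on a half-disk. If it is continuous up to the diameter, and maps it into a smooth totally real submanifold of half dimension, then $u$ is smooth up to the diameter.
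\end{enumerate}
If the data are real analytic, the map extends analytically across the puncture or the diameter.
\end{lem}

\section{The classification of isolated singularities}\label{sec:cla}

\begin{defi}
Let $U$ be a small geodesic ball centered at $o\in M$. An $\cE$-surface $\psi:\Sigma\to U\setminus\{o\}$ has an \emph{isolated singularity} at $o$ if $\psi$ is proper and $o\in\overline{\psi(\Sigma)}$. We write $r={\rm dist}(o,\psi)$.
\end{defi}

The surface $\Sigma$ has no boundary, and it may be disconnected or of infinite topology. The definition covers the case, considered in \cite{GHM}, of an immersed punctured disk that extends continuously to the puncture with value $o$. Indeed, $\psi^{-1}(o)$ is then discrete, so after shrinking the disk and $U$ we may take $\Sigma=\psi^{-1}(U\setminus\{o\})$. Each point of $\psi^{-1}(o)$ gives an end of $\Sigma$, so by Proposition \ref{protop} these points do not accumulate at the puncture.

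We begin with the integration by parts that \cite{GHM} uses to compare area and total mean curvature. Its error term can be absorbed.

\begin{lem}\label{lemarea}
Near an isolated singularity the area, the integral of the absolute mean curvature and the area of $g$ are finite.
\end{lem}

\begin{proof}
Let $Q>0$ be the cofactor tensor of $S+\lambda\,\Id$. Then $\tr Q\geq c$ and $\det Q\leq C\tr Q$, and ${\rm div}\,Q$ is bounded by the Codazzi equation. Let $\Xi$ be the ambient gradient of ${\rm dist}(o,\cdot)^2/2$. Since $\tr(QS)=2\det Q-\lambda\tr Q$, we have for small $r$
$${\rm div}(Q\,\Xi^\top)=\langle{\rm div}\,Q,\Xi^\top\rangle+(1+O(r^2))\tr Q+\langle\Xi,N\rangle\tr(QS)\geq\tfrac12\tr Q .$$
Integrate over the compact set $\{\ep\leq r\leq r_0\}$, where $\ep,r_0$ are regular values. The inner boundary term is not positive, because $Q>0$. Letting $\ep\to0$ we see that $\tr Q$ is integrable, and it dominates the three integrands.
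\end{proof}

\subsection*{The many-sheeted Gauss image}

Fix a Legendre chart at $(o,N_0)$, valid for $r\leq r_0$ and $|p|\leq1$. Let $\Omega\subset\Sigma$ be the open set where $(\psi,N)$ lies in the chart with $r<r_0$ and $|p|<1$. Let $\Omega'$ be its subset where $r<r_0/2$ and $|p|<1/2$. The map $p:\Omega\to\R^2$ is a local diffeomorphism, the flat metric $|dp|^2$ has finite area, and
$$0<D^2h\leq C_0,\hspace{1cm}|d\psi|\leq C_0|dp| .$$
Choose $\delta>0$ with $20\delta<1$ and $20C_0\delta<r_0$.

A \emph{sheet} over an open convex set $K\subset\R^2$ is a continuous map $\sigma:K\to\Omega$ with $p\circ\sigma={\rm id}$. Two sheets that agree at one point agree on their common domain. Suppose that ${\rm diam}\,K\leq10\delta$ and that $\sigma(K)$ meets $\Omega'$. Then $\psi$, $h$ and $Dh$ are Lipschitz functions on $K$, and extend to $\overline K$. We call $y\in\partial K$ \emph{singular} if $\psi=o$ there, so that $h=0$ and $Dh=0$ at $y$. By properness and the choice of $\delta$, the sheet extends across all other boundary points, and these extensions are compatible since $K$ is convex. As $D^2h>0$,
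\begin{equation}\label{chord}
\text{no open segment contained in $K$ has two singular endpoints.}
\end{equation}

For $q\in\Omega$, let $d(q)$ be the radius of the largest disk centered at $p(q)$ that carries a sheet through $q$. This function is continuous, and
\begin{equation}\label{dzero}
d(q)\to0\hspace{0.5cm}\text{as } r(q)\to0 .
\end{equation}
Indeed, suppose that $d(q_n)\geq\ep$ and $r(q_n)\to0$. The lifted closed disks of radius $\ep/2$ around the $q_n$ are compact, so along a subsequence none of them contains a later center. The lifted disks of radius $\ep/4$ are then disjoint, which contradicts the finiteness of the area.

If $q\in\Omega'$ and $d(q)<\delta$, the largest disk has a singular boundary point $\zeta(q)$, and only one by \eqref{chord}. Put $\nu(q)=(p(q)-\zeta(q))/d(q)$. The convexity of $h$ along the radius that ends at $\zeta(q)$ gives
\begin{equation}\label{hsmall}
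0<h(q)\leq d(q)\,|x(q)| .
\end{equation}

\begin{pro}\label{protop}
At an isolated singularity, $\langle\Xi,N\rangle/r\to0$ as $r\to0$. For small $r_1$, the set $\{r<r_1\}$ is a finite union of annuli, on each of which $r$ is a fibration by circles over $(0,r_1)$.
\end{pro}

\begin{proof}
Let $r(q_n)\to0$. We may assume that $N(q_n)\to N_0$, and use a chart at $N_0$. There $\Xi=(x,z)+O(r^2)$, so $\xi(\Xi)=-h+O(r^2)$. The first assertion follows from \eqref{dzero} and \eqref{hsmall}. Hence $r$ is a proper submersion on $\{r<r_1\}$.
\end{proof}

We call these annuli the \emph{ends} of the singularity, and regard them as germs as $r\to0$.

\begin{lem}\label{lemhalf}
Let $q\in\Omega'$ with $d(q)<\delta$. The sheet through $q$ extends to a sheet $\sigma_q$ over the half-disk
$$\Pi(q)=\{y:\ |y-\zeta(q)|<4\delta,\ (y-\zeta(q))\cdot\nu(q)>0\}.$$
On $\Omega'\cap\{d<\delta\}$ the function $d$ is of class $C^1$, with gradient $\nu$. In particular $\zeta$ is continuous.
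\end{lem}

\begin{proof}
Let $D$ be the largest disk, $\zeta=\zeta(q)$, $\nu=\nu(q)$ and $y\in\Pi(q)$. For $l\in[0,1]$, let $K_l$ be the interior of the convex hull of $D$ and $p(q)+l(y-p(q))$. These sets increase with $l$, and all coincide with $D$ in a fixed neighborhood of $\zeta$. Take the largest $l$ such that the sheet extends to $K_l$. Any $\zeta'\in\partial K_l\setminus\{\zeta\}$ satisfies $(\zeta'-\zeta)\cdot\nu>0$. So the open segment from $\zeta$ to $\zeta'$ enters $D$, and therefore lies in $K_l$. By \eqref{chord}, $\zeta'$ is not singular. Thus the sheet extends across $\partial K_l\setminus\{\zeta\}$, and compactness forces $l=1$. As $y$ is arbitrary, we obtain $\sigma_q$.

For $y\in\Pi(q)$ with $|y-\zeta|<2\delta$ it follows that
\begin{equation}\label{dd}
(y-\zeta)\cdot\nu\leq d(\sigma_q(y))\leq|y-\zeta| ,
\end{equation}
with equalities at $y=p(q)$. So $d$ is differentiable and has a local affine support at every point. It is then locally convex, and hence $C^1$.
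\end{proof}

The following dichotomy is the main step of the classification.

\begin{pro}\label{prodic}
Each end $E$ satisfies one of these alternatives:
\begin{enumerate}
\item[(1)] $N$ has a limit $N_0$ on $E$ and, in a chart at $N_0$, the map $p$ is a finite covering from $E$ onto a punctured disk.
\item[(2)] $\det R\to0$ on $E$, and $N$ has different limits along two curves in $E$ on which $r\to 0$.
\end{enumerate}
\end{pro}

\begin{proof}
Assume that (1) fails. Take any sequence $q_n\in E$ with $r(q_n)\to0$. It suffices to find the two curves and to show that $\det R(q_n)\to0$ along a subsequence. We pass to subsequences freely. Let $N(q_n)\to N_0$, take a chart at $N_0$, and put $t_n=d(q_n)\to0$.

\emph{Step 1: a level curve of $d$.} Let $\tilde q_n=\sigma_{q_n}(\zeta(q_n)+\frac\delta2\nu(q_n))$. By \eqref{dd}, $d(\tilde q_n)=\delta/2$, and $\tilde q_n$ has the same half-disk and the same sheet as $q_n$. These points lie in
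$$\Omega''=\{q\in\Omega:\ d=\delta/2,\ r\leq r_0/4,\ |p|\leq1/4\},$$
which is compact by \eqref{dzero}. So $\tilde q_n\to\tilde q$, with $\zeta(\tilde q)=0$. Let $\Lambda$ be the component through $\tilde q$ of the $C^1$ curve $\Omega'\cap\{d=\delta/2\}$. Parametrize it by $\gamma:\R\to\Lambda$, periodically if it is closed, so that $\gamma(0)=\tilde q$ and $\tilde q_n=\gamma(s_n)$ with $s_n\to0$. We write $\zeta(s)$, $\nu(s)$, $\Pi(s)$, $\sigma_s$ for the objects attached to $\gamma(s)$. For nearby values of $s$, the sheets $\sigma_s$ agree on their common domain.

Let $I$ be the maximal interval containing $0$ on which $\zeta=0$. We claim that $I$ is bounded. Otherwise, as $\gamma(I)\subset\Omega''$, the curve $\Lambda$ is closed and $\zeta\equiv0$ on it. Then $p|_\Lambda$ is a finite covering of a circle. The map $(q,l)\mapsto\sigma_q(l\nu(q))$ is a local homeomorphism from $\Lambda\times(0,\delta/2)$ into $\Sigma$. It is injective, because $q$ is recovered from its image as $\tilde q_n$ was from $q_n$. Also, $r\to0$ uniformly as $l\to0$. So its image is an open annulus with boundary $\Lambda$ that contains the $q_n$, and it represents the end $E$. This is alternative (1), which we have excluded.

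Thus $I=[s_-,s_+]$, possibly a point, and $\zeta$ is not constant on any interval $[s_+,s_++\ep]$ or $[s_--\ep,s_-]$. The curves $l\mapsto\sigma_s(\zeta(s)+l\nu(s))$ depend continuously on $s$, and $r\leq C_0l$ on them. So they all diverge in $E$ as $l\to0$, and $p\to\zeta(s)$ along them. This provides the two curves in (2).

\emph{Step 2: blow-up.} Reversing $\gamma$ if necessary, we may assume that $s_n\geq s_-$. Put $s_n'=\max(s_n,s_+)$, so that $s_n'\to s_+$, and
$$h_n(y)=t_n^{-2}\,h\big(\sigma_{s_n'}(\zeta(s_n')+t_ny)\big).$$
These functions are convex, with $D^2h_n\leq C_0$ and $0\leq h_n\leq C_0|y|^2$. By \eqref{G}, each first derivative $f$ of $h_n$ solves a uniformly elliptic equation $a^{ij}f_{ij}=O(t_n)$. The planar $C^{1,\alpha}$ estimate \cite[Theorem 12.4]{GiTr} and Schauder theory give local bounds for all derivatives. So $h_n\to h_\infty$ smoothly on compact subsets of the half-plane $\{y\cdot\nu>0\}$, where $\nu=\nu(s_+)$, and $G(0,0,0,D^2h_\infty)=0$. The limit extends continuously to the closed half-plane. Let $v$ be a unit vector orthogonal to $\nu$.

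Fix $l>0$. By Step 1 there are $s_n''\to s_+$ with $|\zeta(s_n'')-\zeta(s_n')|=lt_n$. The sheets over $\Pi(s_n')$ and $\Pi(s_n'')$ agree, so neither half-disk contains the center of the other, which is singular. That is,
$$(\zeta(s_n'')-\zeta(s_n'))\cdot\nu(s_n')\leq0\leq(\zeta(s_n'')-\zeta(s_n'))\cdot\nu(s_n'').$$
Hence $(\zeta(s_n'')-\zeta(s_n'))/t_n$ accumulates only at $\pm lv$. Since $h\leq C_0|y-\zeta(s_n'')|^2$ on $\Pi(s_n'')$, the function $h_\infty$ vanishes at $lv$ or at $-lv$. This holds for every $l$, and the zero set of $h_\infty$ is convex. Changing the sign of $v$ if needed, $h_\infty$ vanishes on the ray $\R_+v$.

By convexity, $f=\partial_vh_\infty\leq0$ on the half-plane. Moreover $f$ solves a uniformly elliptic equation $a^{ij}f_{ij}=0$. If $f\not\equiv0$, the strong maximum principle and Hopf's barrier give $f(lv+\ep\nu)\leq-c\ep$ for $l\in[0,1]$ and small $\ep>0$. Integrating in $l$,
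$$0\leq h_\infty(v+\ep\nu)\leq h_\infty(\ep\nu)-c\ep\leq C_0\ep^2-c\ep,$$
which is absurd. Thus $\partial_vh_\infty\equiv0$, and $\det D^2h_\infty\equiv0$.

\emph{Step 3: conclusion.} If $s_n\geq s_+$ for all $n$, then $T(q_n)=D^2h_n(\nu(s_n))\to D^2h_\infty(\nu)$, and we are done. Otherwise we may assume that $s_n\in I$ for all $n$. Join $\Pi(s_+)$ to $\Pi(0)$ by a finite chain of half-disks $\Pi(s)$, $s\in I$, in which consecutive sheets overlap. All are centered at $0$, and on each of them the rescalings of $h$ by $t_n$ converge as in Step 2. By unique continuation for $a^{ij}f_{ij}=0$, the identity $\partial_vh_\infty\equiv0$ passes along the chain. After rescaling, $q_n$ is the point $\nu(s_n)\to\nu(0)$ of the last sheet. So again $\det T(q_n)\to0$.
\end{proof}

\subsection*{The types of ends}

\begin{defi}
An end is \emph{extendable} if it is conformally $\D^*$ and its lift $u$ extends smoothly to $\D$. In that case it is
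\begin{itemize}
\item \emph{removable}, if $\psi$ is an immersion at $0$;
\item a \emph{branch point}, if $R(0)>0$ and in coordinates $\psi(w)=L(w^k)+O(|w|^{k+1})$, with $k\geq2$ and $L:\C\to\R^3$ real linear and injective;
\item a \emph{degenerate point}, if $\det R(0)=0$.
\end{itemize}
An end is \emph{conical} if it is conformally $\{0<t<\ep\}/2\pi\Z$, the lift extends smoothly to $t=0$ with values in $\cB$, and $\alpha(s)=N(s,0)$ is not constant. The closed curve $\alpha$ in $\S^2\subset T_oM$ is its \emph{limit unit normal}.
\end{defi}

By Schwarz reflection, $\alpha$ is well defined up to analytic changes of parameter that preserve orientation.

\begin{teo}\label{th1}
Let $\cE$ be any elliptic curvature equation. An isolated singularity of an $\cE$-surface has finite area and finitely many ends. Each end is removable, a branch point, a degenerate point or conical. In the conical case, $|\alpha'|k_\alpha$ extends to a smooth function $\kappa\leq0$. If $\cE$ is analytic, the lift extends analytically across the puncture or the boundary circle.
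\end{teo}

\begin{proof}
The first assertion is contained in Lemma \ref{lemarea} and Proposition \ref{protop}. We treat the two cases of Proposition \ref{prodic}.

In case (1) the end is quasiconformal to a punctured disk, so it is conformally $\D^*$. The lift accumulates only on the compact disk $\cE_0$ formed by the points of $\cE$ over $(o,N_0)$. This disk is tangent to $\cV$, so it is a $J$-holomorphic curve. Choose a function $\varphi_0$ on $W$ whose restriction to $\cE_0$ is strictly subharmonic. Along $\cE_0$, the Levi form of $|p|^2$ is nonnegative, and on $\cD$ it vanishes only on $\cV$. So $\varphi=\varphi_0+C|p|^2$ has a positive definite Levi form on $\cD$ near $\cE_0$, if $C$ is large. By \eqref{levi}, $\Delta(\varphi\circ u)\geq c|\nabla u|^2$ near the puncture. As $\varphi\circ u$ is bounded, $u$ has finite energy there, and it extends by Lemma \ref{lemreg}(i). If $R(0)>0$, then \eqref{exp} and the relations $dx=T\,dp$, $dz=p\cdot dx$ show that the end is removable when $k=1$, and a branch point when $k\geq2$.

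In case (2) the end is not conformally $\D^*$. Otherwise, since $(\psi,N)$ has finite energy by Lemma \ref{lemarea}, there would be circles shrinking to the puncture whose $g$-length tends to zero. This is incompatible with the two different limits of $N$. So the end is $\{0<t<\ep\}/2\pi\Z$, and $u$ tends to $\cB$ as $t\to0$.

We prove that $u$ is continuous up to $t=0$, following a known argument for disks attached to totally real submanifolds (see \cite{CGS}). Embed $\widetilde\cE$ smoothly in a Euclidean space, and let $\varphi$ be the squared distance to $\cB$. Cover $\cB$ by finitely many Legendre charts. In each of them $\cL_\varphi$ is positive definite on $\cD$ near $\cB$, by Lemma \ref{lemJ}(iii). Applying \eqref{levi} to $\varphi$ and to the Euclidean coordinates, we get for small $t$
$$\Delta(\varphi\circ u)\geq c|\nabla u|^2,\hspace{1cm}|\Delta u|\leq C|\nabla u|^2 .$$
Since $\varphi\circ u\to0$ as $t\to0$, the maximum principle gives $\varphi\circ u\leq Ct$. The mean of $\varphi\circ u$ in $s$ is a convex increasing function of $t$, so its second derivative is integrable near $0$. Hence $u$ has finite energy.

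Testing the first inequality with a cut-off function, we see that the energy of $u$ on the disk of center $s+it$ and radius $t/2$ is at most $Ct$. Now recall Heinz's estimate: a smooth solution of $|\Delta u|\leq C|\nabla u|^2$ on $\{|w|\leq\varrho\}$, with small enough energy $e_0$, satisfies $\varrho^2|\nabla u(0)|^2\leq C'e_0$. (One rescales at a maximum point of $(\varrho-|w|)|\nabla u|$ and uses the interior gradient estimate for Poisson's equation.) It yields $|\nabla u|\leq Ct^{-1/2}$, so $u$ extends continuously to $t=0$.

By Lemmas \ref{lemJ}(iii) and \ref{lemreg}(ii), the extension is smooth, and analytic if $\cE$ is. Thus the end is conical. Since $\omega>0$ for $t>0$, Lemma \ref{lembd} gives $\kappa\leq0$.
\end{proof}

The next notion is that of \cite{GHM}.

\begin{defi}
A smooth closed curve $\alpha$ in $\S^2$, regular on a dense set, is \emph{locally convex with admissible cusps}, or just \emph{admissible}, if $|\alpha'|k_\alpha$ extends to a continuous function without zeros.
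\end{defi}

\begin{teo}\label{th2}
Assume that $\cE$ satisfies \eqref{C}. Then every end of an isolated singularity is removable, a branch point, or conical with admissible limit unit normal. The following conditions on an end are equivalent:
\begin{enumerate}
\item[(i)] $N$ has a limit.
\item[(ii)] The mean curvature is bounded.
\item[(iii)] The end is conformally a punctured disk.
\item[(iv)] The end is removable or a branch point.
\end{enumerate}
\end{teo}

\begin{proof}
By Theorem \ref{th1}, Lemma \ref{lemsuper} applies near a degenerate point, and near each boundary point of a conical end. At a degenerate point $\omega\geq0$ would have an isolated interior zero, against the strong maximum principle. At a boundary point, Hopf's lemma gives $\omega_t>0$, and so $\kappa<0$ by Lemma \ref{lembd}. Conditions (i)--(iv) all hold at removable ends and branch points, and all fail at conical ends.
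\end{proof}

\subsection*{The classification of conical singularities}

We identify two ends if they differ near $o$ by a change of parameters, and two closed analytic curves if they differ by an analytic diffeomorphism of the circle.

\begin{teo}\label{th3}
Let $\cE$ be analytic, and $o\in M$. A conical end at $o$ is determined by its oriented limit unit normal. Every admissible analytic curve in $\S^2\subset T_oM$, oriented so that $\kappa<0$, is the limit unit normal of a conical end.

If \eqref{C} holds, the limit unit normal is therefore a bijection from the conical ends at $o$ onto the closed analytic locally convex curves with admissible cusps.
\end{teo}

\begin{proof}
A non-constant closed analytic curve $\alpha$ has a unique analytic field of lines $\R e(s)$ orthogonal to $\alpha$ and $\alpha'$. It defines a closed analytic curve $u_0=(o,\alpha,\rho\,e\otimes e)$ in $\cB$, tangent to $\cD$. By Theorem \ref{th1} and Lemma \ref{lembd}, the lift of a conical end with limit unit normal $\alpha$ is, in each chart, an analytic solution of
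\begin{equation}\label{CK}
u_t=J(u)\,u_s,\hspace{1cm}u(s,0)=u_0(s).
\end{equation}
Such a solution is unique. An orientation preserving analytic change of the parameter $s$ extends to a conformal change of $w$. This proves the first assertion.

Now let $\alpha$ be admissible, with $\kappa<0$. Solve \eqref{CK} in $W$, near a point of the real axis, by the Cauchy--Kovalevskaya theorem. We check that $u$ is tangent to $\cD$. For $k=3,4$ write $u^*\theta_k=f_k\,dw$, and let $f=(f_3,f_4)$. By Lemma \ref{lemJ}(i), the quadratic forms $V\mapsto d\theta_k(V,JV)$ vanish on $\cD$. Hence $|f_{\bar w}|\leq C|f|$. As $f$ is analytic and vanishes for $t=0$, a comparison of the lowest powers of $t$ gives $f\equiv0$.

By Lemma \ref{lembd}, $\omega_t(s,0)>0$, and so $R>0$ for small $t>0$. By \eqref{exp}, also $dp\neq0$ for small $t>0$. Thus $u$ is there the lift of a conformally parametrized $\cE$-surface. This property does not depend on the chart, so by uniqueness the local solutions agree on overlaps. They form a $2\pi$-periodic solution on a strip $\{0\leq t<\ep\}$, which is the required end. The last assertion follows from Theorems \ref{th1} and \ref{th2}.
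\end{proof}

We can now identify the equations for which the classification of \cite{GHM} is true.

\begin{teo}\label{th4}
For an analytic elliptic curvature equation, the following are equivalent:
\begin{enumerate}
\item[(i)] Condition \eqref{C} holds.
\item[(ii)] At every $o\in M$, each end of an isolated singularity is removable, a branch point or conical, and the limit unit normal is a bijection from the conical ends onto the admissible analytic curves.
\item[(iii)] No embedded end is a degenerate point.
\end{enumerate}
\end{teo}

\begin{proof}
We have proved that (i) implies (ii), and (ii) clearly implies (iii). Suppose that \eqref{C} fails at $(o,N_0,e)$. Take a chart at $(o,N_0)$ with $m=0$ at the corresponding point of $\cB$. Then $\Phi_{p_1p_1}<0$ there, by Lemma \ref{lemid}. Solve \eqref{G} near $p=0$ with the Cauchy data
$$h(p_1,0)=\ep\,p_1^4/24,\hspace{1cm}h_2(p_1,0)=0,$$
and with $h_{22}(0)=1/\beta$. At the origin, $\omega=h_{11}-h_{12}^2/h_{22}$ satisfies $\omega=0$, $d\omega=0$, $\omega_{11}=\ep$ and $\omega_{12}=0$. By \eqref{key}, $\beta^2\omega_{22}=-\Phi_{p_1p_1}-\ep\Phi_\omega$, which is positive for small $\ep>0$. Hence $D^2h>0$ on a punctured disk, and $Dh$ is injective on the disk. The map $p\mapsto(Dh,\,p\cdot Dh-h)$ is an embedded $\cE$-surface with a degenerate point at $o$.
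\end{proof}

\begin{remark}\label{rem}
\emph{The space of conical ends can also change when \eqref{C} fails. Suppose that $\cE$ is analytic and that $b_{\theta\theta}+b<0$ for all $(N,e)$ at $o$. Then every regular closed analytic curve with $\kappa\leq0$, for instance a great circle, is a limit unit normal. Indeed, consider the solution of \eqref{CK} at a zero of $\kappa$, in coordinates with $m=0$. There $d\omega=0$ and $\omega_{11}=0$, and $\omega_{12}=0$ because $\kappa$ does not change sign. So $\omega_{tt}>0$ by \eqref{key}. Hence $\omega>0$ for small $t>0$, which is all that the proof of Theorem \ref{th3} requires.}
\end{remark}

\subsection*{The classification of embedded isolated singularities}

\begin{teo}\label{th5}
Let $\cE$ be analytic and satisfy \eqref{C}. An end is embedded if and only if it is removable, or conical with a regular convex Jordan curve as limit unit normal.
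\end{teo}

\begin{proof}
We use normal coordinates at $o$ and their Euclidean metric. For this metric the second fundamental form is still bounded below, the limit unit normal is the same, and $\langle\psi,N\rangle/r\to0$ by Proposition \ref{protop}. At a regular point of the limit unit normal $\alpha$ of a conical end, $\psi_t(s,0)$ is a nonzero multiple of $e(s)$.

If $\alpha$ is a regular convex Jordan curve, so is its dual curve $e$, since $\kappa\neq0$. Then $(r,\psi/r)$ extends to $t=0$ as a local diffeomorphism that is injective on the boundary circle. So the end is embedded. Removable ends are obviously embedded.

For the converse, observe that an embedded end which projects as a finite covering of a punctured disk in a plane is a graph, since the highest point of each fiber defines a continuous section. This rules out branch points. Let the end be embedded and conical.

We first show that $\alpha$ lies in an open hemisphere. Consider the Jordan curves $\gamma_\varrho=\varrho^{-1}\psi|_{\{r=\varrho\}}$ of $\S^2$, parametrized by arc length. They form a bounded subanalytic family, so their lengths are bounded, by Crofton's formula. Write $N=n\cos\phi+\gamma_\varrho\sin\phi$, where $n$ is normal to $\gamma_\varrho$ in $\S^2$ and $\phi\to0$ uniformly as $\varrho\to0$. The geodesic curvature $k_g$ with respect to $n$ satisfies
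$$k_g\cos\phi-\sin\phi=\varrho\,II(\gamma_\varrho',\gamma_\varrho')\geq-C\varrho .$$
So the integral of the negative part of $k_g$ tends to zero. Over a compact interval of regular points of $\alpha$, the curves $\gamma_\varrho$ converge smoothly to the regular curve $\pm e(s)$, whose total curvature is $\int|\alpha'|\,ds$. By the Gauss--Bonnet theorem, $\int_{\gamma_\varrho}k_g<2\pi$. Hence $\alpha$ has length at most $2\pi$. As it contains no geodesic arc, it lies in an open hemisphere \cite{Hor}.

Take the center of that hemisphere as the $z$-direction. The end is then locally a graph with bounded gradient, and $|z|\leq C|x|$ because $\langle\psi,N\rangle/r\to0$. So $x$ is a finite covering of a punctured disk, and the end is a graph. After replacing $z$ by $z+C|x|^2$, it lies in one Legendre chart, and it is the graph of a convex function with $D^2z>0$ off the origin. In particular $p$ is injective, and
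$$(p(w)-p(w'))\cdot(x(w)-x(w'))\geq0 .$$
Let $w'\to s'\in\R$, put $w=s+it$, divide by $t$ and let $t\to0$. We get $(p(s)-p(s'))\cdot x_t(s,0)\geq0$. Thus the plane curve $p(s)$ lies on one side of its tangent line at each regular point, and by continuity at every point.

Let $k$ be the exponent in \eqref{exp} at a boundary point $s_0$. The injectivity of $p$ on a half-disk forces $k\leq2$. The function $(m(s_0),1)\cdot(p(s)-p(s_0))$ has derivative $(m(s_0)-m(s))\,p_1'(s)$. Since $m_s\neq0$ by Lemma \ref{lembd}, this function has a zero of order exactly $k+1$ at $s_0$. It does not change sign, so $k$ is odd. Hence $k=1$.

So $p(s)$ is regular, with nowhere zero curvature. Its normal $x_t(s,0)$ turns once, because the end is a graph. Therefore $p(s)$ is a convex Jordan curve. The same holds for $\alpha$, of which $-p(s)$ is the central projection.
\end{proof}

\section{Prescribed curvature and Weingarten surfaces}\label{sec:app}

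\subsection*{Prescribed extrinsic curvature}

\begin{cor}\label{cor1}
Let $\cK$ be a smooth positive function on the unit tangent bundle of a Riemannian three-manifold. An isolated singularity of a surface with $S>0$ and $\det S=\cK(\psi,N)$ has finitely many ends. Each is removable, a branch point, or conical with admissible limit unit normal.

If the metric and $\cK$ are analytic, the conical ends at any point are in bijection with the admissible analytic curves of $\S^2$. The embedded ones correspond to the regular analytic Jordan curves of nowhere zero geodesic curvature.
\end{cor}

\begin{proof}
Take $\lambda=1$ and $F=\cK\det R-\det(\Id-R)$, and let $\cE$ be the zero set of $F$ in $\{0\leq R\leq\Id\}$. If $r_1,r_2$ are the eigenvalues of $R$, those of $\partial F/\partial R$ are $\cK r_i+1-r_i>0$. Along each ray in this region, $F$ increases from $-1$ to a nonnegative value. So $\cE$ is an elliptic curvature equation. It has $\rho=1$ and $b=0$, and Theorems \ref{th1}, \ref{th2}, \ref{th3} and \ref{th5} apply. For the last assertion, recall that a regular Jordan curve of $\S^2$ with nowhere zero geodesic curvature is convex.
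\end{proof}

For $M=\R^3$ and $\cK=1$ this is the classification of \cite{GHM}, without the area hypothesis.

\subsection*{Weingarten surfaces}

Let $b\in\R$, and let $\mathcal W$ be an analytic involution of $(b,\infty)$ with $\mathcal W'<0$. Assume that $\mathcal W$ is analytic at infinity, with $\mathcal W(y)=b+c/y+\cdots$ and $c>0$. We consider the relation $\kappa_2=\mathcal W(\kappa_1)$ between the principal curvatures. Two examples are
$$(\kappa_1-b)(\kappa_2-b)=c,\hspace{1cm}\kappa_1^{-1}+\kappa_2^{-1}+\kappa_1^{-2}+\kappa_2^{-2}=1\quad(\kappa_i>0),$$
the second of which is not of Monge--Amp\`ere type.

\begin{cor}\label{cor2}
In any analytic Riemannian three-manifold, statement (ii) of Theorem \ref{th4} holds for the surfaces with $\kappa_2=\mathcal W(\kappa_1)$ if and only if $b\geq0$. If $b<0$, there are at every point embedded degenerate ends, and conical ends whose limit unit normal is a great circle.
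\end{cor}

\begin{proof}
Take $\lambda>-b$ and $\rho=1/(b+\lambda)$. In terms of the eigenvalues of $R$ the relation is $r_2=f(r_1)$, where $f$ is an involution of $[0,\rho]$, analytic and with $f'<0$ up to the endpoints. It is the zero set of $F=\tr R-\tr f(R)$, and $\partial F/\partial R=\Id-f'(R)>0$. So it is an analytic elliptic curvature equation, whose function $b(X,N,e)$ is the constant $b$. Now apply Theorem \ref{th4}, the construction in its proof, and Remark \ref{rem}.
\end{proof}

\subsection*{Open problems}

Our results leave three questions unanswered.

\vspace{0.3cm}

\noindent {\bf Problem 1.} Which curves are limit unit normals when \eqref{C} fails?

\vspace{0.3cm}

For analytic equations, Theorems \ref{th1} and \ref{th3} place this class between the analytic curves with $\kappa<0$ and those with $\kappa\leq0$. For the equations of Corollary \ref{cor2}, Remark \ref{rem} settles the case of regular curves.

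\vspace{0.3cm}

\noindent {\bf Problem 2.} For a smooth equation satisfying \eqref{C}, are the limit unit normals dense among the admissible curves?

\vspace{0.3cm}

\noindent {\bf Problem 3.} What remains of Theorem \ref{th1} if ellipticity degenerates at $\det R=0$, as it does when $\mathcal W(y)=b+c/y^2+\cdots$?

\vspace{0.3cm}

Proposition \ref{protop} still holds in that case, since it only uses the bounds on the smaller principal curvature. The blow-up in Proposition \ref{prodic} needs uniform ellipticity.

\end{document}
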